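# A short proof that tree augmentation has a 1.458-approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grandoni, Kalaitzis and Zenklusen proved that the Tree Augmentation Problem has a 1.458-approximation algorithm. We give a short, self-contained proof, with the slightly better ratio 13/9 + ε. The algorithm is deterministic. It uses one maximum matching and one explicit linear program of polynomial size. The proof needs no separation oracle, Chvátal–Gomory cuts, case analysis or nonlinear optimization.

## 1. Introduction

In the Tree Augmentation Problem (TAP) we are given a tree $T=(V,E)$ and a set $L$ of vertex pairs, called *links*. We seek a smallest $F\subseteq L$ whose addition makes $T$ 2-edge-connected. We identify each link with the path in $T$ between its endpoints. Then $F$ is feasible exactly when its links cover $E$. We assume that $E\neq\emptyset$ and that $L$ covers $E$, and we write $\mathrm{OPT}$ for the optimal value.

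**Theorem.** *For every fixed integer $k\ge1$, there is a deterministic polynomial-time algorithm for TAP that returns at most $\left(\frac{13}{9}+\frac{16}{k}\right)\mathrm{OPT}$ links.*

For $k=1200$ the ratio is $328/225<1.458$. This gives the main theorem of Grandoni, Kalaitzis and Zenklusen [GKZ].

### Previous results

Frederickson and JáJá [FJ] obtained ratio 2, and Kortsarz and Nutov [KN] obtained 3/2. Building on Adjiashvili [Adj], Fiorini, Groß, Könemann and Sanità [FGKS] gave an LP-based $(3/2+\varepsilon)$-approximation. The first ratio below 3/2 was the 1.458 of [GKZ].

Cecchetto, Traub and Zenklusen [CTZ1] extended that framework and added a "stack analysis". They reached 1.393, the best published ratio we know of. Their simpler matching method [CTZ2] applies to instances in which all links join leaves. For weighted TAP, Cohen-Addad, Drygala, Klein and Svensson [CDKS] obtain 1.49.

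A recent preprint of Kortsarz [Kor] announces a fast combinatorial 4/3-approximation. It extends the credit scheme of [KN] with link penalties, a matching gadget and a case analysis of subtrees. We have not verified that result and do not use it.

### What is new

The contribution is the proof. We do not improve the best known ratio, and our algorithm, like that of [GKZ], has a running time of very large polynomial degree. The proof in [GKZ] has three parts, each with a counterpart in [CTZ1]. We replace each part by an elementary argument.

| Task | In [GKZ] | Here |
|---|---|---|
| Reduce to small pieces | An LP-guided decomposition, run inside the ellipsoid method with a partial separation oracle | Cut the tree once and buy four links for each of a few paths (Section 3) |
| Pay only once for links between pieces | Chvátal–Gomory cuts, their separation, and the integrality theorem of [FGKS] | One maximum matching (Section 4) |
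| Get below 3/2 | A stochastic matching lemma and a nonlinear optimization in several parameters | A linear bound, proved by a sum of two squares (Section 5) |

Several ideas are borrowed. Taking the better of two complementary solutions comes from [Adj, FGKS]. Sampling local solutions from a configuration LP, saving links afterwards, and derandomizing by conditional expectations come from [GKZ]. Stacks and the deletion of dominated links (Lemma 6) come from [CTZ1]. The greedy procedure of Section 2 is folklore; see for example [AM].

We prove everything we use, apart from the polynomial-time solvability of maximum matching [Edm] and of explicitly given linear programs [Kar].

### Plan and conventions

Fix an optimal solution $F^*$, which is used only in the analysis. We first buy a set $F_0$ of at most $16\,\mathrm{OPT}/k$ links. The set $R$ of edges left to cover then falls into small pieces. Let $c$ be the number of links of $F^*$ that meet $R$ in two pieces. We compute two covers $F_1,F_2$ of $R$ with
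$$|F_1|\le 2\,\mathrm{OPT}-c,\qquad |F_2|\le \tfrac76\,\mathrm{OPT}+\tfrac12c .$$
The smaller one has at most $\frac{13}{9}\mathrm{OPT}$ links.

Root $T$ at any vertex. A *leaf* is a vertex without children, and its incident edge is a *leaf edge*. A path is *vertical* if it joins a vertex to one of its ancestors. Every link is a union of at most two vertical paths.

## 2. A greedy cover

For an edge $e$, let $P_e$ be the longest vertical path that has lowest edge $e$ and is contained in a link. Let $\ell_e$ be such a link.

Start with $D=\emptyset$ and scan the edges bottom-up. Add $e$ to $D$ unless $e\in P_d$ for some $d$ already in $D$.

**Lemma 1.** *The paths $P_d$ with $d\in D$ cover $E$, and $D$ contains every leaf edge. Every link contains at most two edges of $D$. In particular, $|D|\le2\,\mathrm{OPT}$.*

*Proof.* The paths cover $E$ by construction. A leaf edge can lie on $P_d$ only if it equals $d$. Suppose a vertical subpath of a link contains $d\in D$ and a higher edge $e$. Then $e\in P_d$, and $e$ is scanned after $d$, so $e\notin D$. Hence each of the two vertical parts of a link contains at most one edge of $D$. ∎

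## 3. Cutting the tree into small pieces

Scan the non-root vertices bottom-up. *Mark* $v$ if the subtree rooted at $v$ contains at least $k$ unclaimed edges of $D$, and let $v$ claim all of them. The number $m$ of marked vertices satisfies $m\le|D|/k\le2\,\mathrm{OPT}/k$.

The *skeleton* $K$ is the subtree formed by the root and the paths from the marked vertices to the root. It contains no leaf of $T$. The *hubs* are the root, the marked vertices, and the vertices with at least two children in $K$.

Every non-root vertex of $K$ with no child in $K$ is marked, so there are at most $2m$ non-root hubs. The hubs therefore divide $K$ into at most $2m$ paths, called *segments*. The inner vertices of a segment are not hubs and have degree two in $K$.

For each segment and each of its two ends, buy at most two links that together cover as long a subpath of the segment as possible, starting from that end. They can be found by trying all pairs. Let $F_0$ be the set of links bought. Then
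$$|F_0|\le 8m\le 16\,\mathrm{OPT}/k. \tag{1}$$

Let $R$ consist of all edges outside $K$, together with the edges of $K$ not covered by $F_0$. It remains to cover $R$.

**Lemma 2.** *Let $\ell,\ell'$ be links, possibly equal, that share an edge. If $\ell$ contains a hub, then no skeleton edge of $\ell\cup\ell'$ is in $R$.*

*Proof.* Let $e$ be a skeleton edge of $\ell\cup\ell'$. The path that starts at the hub and ends with $e$ lies in both of the subtrees $\ell\cup\ell'$ and $K$. It enters the segment of $e$ at one of its ends. So $\ell$ and $\ell'$ cover this segment from that end through $e$. The links bought for that end reach at least as far. ∎

Now cut $T$ at every hub, by giving each edge at a hub its own copy of that hub. The resulting subtrees are the *pieces*. Let $R_i$ be the set of edges of $R$ in piece $i$. A *cross-link* is a link that meets at least two of the sets $R_i$. Let $c$ be the number of cross-links in $F^*$.

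**Lemma 3.**

**(a)** *Each piece contains at most $k$ leaves of $T$, and each $R_i$ can be covered by at most $k$ links.*

**(b)** *Both endpoints of a cross-link $\ell$ lie outside $K$. The set $\ell\cap R$ consists of the two vertical paths from these endpoints up to $K$, called the* tails *of $\ell$. Each tail lies within one piece, and the two pieces are different.*

**(c)** *If a cross-link $\ell$ contains an edge $d$, then $\ell$ covers $P_d\cap R$.*

*Proof.* (a) Each piece has a unique top edge, which joins a hub to a child $v$. If $v$ is a hub, the piece is this single edge. Otherwise $v$ is unmarked. The other edges of $D$ in the piece were unclaimed when $v$ was scanned, so there are fewer than $k$ of them. Thus each piece contains at most $k$ edges of $D$, and by Lemma 1 at most $k$ leaves.

Each $e\in R_i$ lies on some $P_d$ with $d\in D$. If $d$ were outside piece $i$, then $P_d$ would contain a hub below $e$. Then $e$ would be a skeleton edge, and Lemma 2 with $\ell=\ell'=\ell_d$ would give $e\notin R$. So $R_i$ is covered by the at most $k$ links $\ell_d$ with $d\in D$ in piece $i$.

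(b) The link $\ell$ has edges in two pieces, so it contains a hub. Followed from either endpoint towards this hub, $\ell$ climbs until it reaches $K$ and then stays in $K$. By Lemma 2, $\ell\cap R$ consists of exactly these two climbs. A climb has no hub as an inner vertex, so it lies within one piece. Since $\ell$ is a cross-link, both climbs are nonempty and they lie in different pieces.

(c) By Lemma 2 with $\ell'=\ell_d$, no skeleton edge of $P_d$ is in $R$. If $P_d$ has edges outside $K$, then $d$ is one of them, so $d$ lies on a tail of $\ell$. That tail contains every edge from $d$ up to $K$. ∎

## 4. The first cover: a matching

**Lemma 4.** *One can compute in polynomial time a cover $F_1$ of $R$ with $|F_1|\le2\,\mathrm{OPT}-c$.*

*Proof.* Form a graph with vertex set $D$, in which distinct $d,d'$ are adjacent if some cross-link contains both. Compute a maximum matching $M$. Let $F_1$ consist of one such cross-link for each pair in $M$, and of $\ell_d$ for each unmatched $d\in D$. By Lemma 3(c), $F_1$ covers $P_d\cap R$ for every $d\in D$, so it covers $R$. Also $|F_1|\le|D|-|M|$.

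Assign each $d\in D$ to one link of $F^*$ that contains it. By Lemma 1, each link receives at most two edges. The cross-links that receive two define a matching, so there are at most $|M|$ of them. Hence $|D|\le2(\mathrm{OPT}-c)+c+|M|$, which gives the bound. ∎

*Remark.* By Lemma 3(a), each $R_i$ can be covered optimally by brute force. This uses at most $\mathrm{OPT}+c$ links in total. Together with Lemma 4, it already gives ratio $3/2+16/k$ without linear programming.

## 5. The second cover: sample and delete

### Labels

For each vertex $v\notin K$, fix a leaf $\lambda(v)$ in the subtree rooted at $v$. This subtree contains no hub, so $v$ and $\lambda(v)$ lie in the same piece. Give a tail that starts at $v$ the *label* $\lambda(v)$. Each cross-link thus has two labels, one in each of the two pieces containing its tails.

For a leaf $s$, the *stack* $L_s$ is the set of cross-links that have $s$ as a label. For $\ell,\ell'\in L_s$, write $\ell'\succeq_s\ell$ if the tail of $\ell'$ labelled $s$ contains the tail of $\ell$ labelled $s$.

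All tails labelled $s$ are upper portions of the path from $s$ up to $K$. Hence any two links of $L_s$ are comparable. If both have $s$ as an endpoint, the relation holds in both directions.

### The linear program

A *configuration* for piece $i$ is a pair $(A,B)$ of link sets such that:

- $A\cup B$ covers $R_i$;
- $|A|\le k$;
- $B$ consists of cross-links that meet $R_i$, and no two of them share a label, whether inside or outside piece $i$.

Every link of $B$ has a label in piece $i$, so $|B|\le k$ by Lemma 3(a). Each piece therefore has at most $(|L|+1)^{2k}$ configurations.

We seek, for each piece $i$, a probability distribution on its configurations $(A_i,B_i)$. For every cross-link $\ell$, with tails in pieces $i$ and $j$, we require
$$\Pr[\ell\in B_i]=\Pr[\ell\in B_j]=:x_\ell . \tag{2}$$
Subject to (2), we minimize
$$\frac{7\alpha+5\beta}{6},\qquad\text{where}\quad \alpha=\sum_i\mathbb E|A_i|,\quad \beta=\sum_i\mathbb E|B_i| .$$
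This is a linear program of polynomial size, whose variables are the probabilities of the configurations.

**Lemma 5.** *The program is feasible, and its optimal value is at most $\frac76\mathrm{OPT}+\frac12c$.*

*Proof.* For each $i$, let $C_i\subseteq F^*$ be an inclusion-minimal cover of $R_i$. Call a link *shared* if it belongs to two of these sets. A shared link is a cross-link, and it belongs to the sets $C_i$ of both pieces containing its tails. Let $b\le c$ be the number of shared links.

No two shared links have a common label. Indeed, if that label were in piece $i$, both links would belong to $C_i$. Their intersections with $R_i$ would be nested, contradicting minimality.

Let $B_i$ be the set of shared links in $C_i$. Let $A_i$ be a smallest link set such that $A_i\cup B_i$ covers $R_i$. Then $|A_i|\le|C_i\setminus B_i|$, and $|A_i|\le k$ by Lemma 3(a).

Choosing $(A_i,B_i)$ with probability one satisfies (2), with $\alpha\le\mathrm{OPT}-b$ and $\beta=2b$. The objective value is at most $\frac76\mathrm{OPT}+\frac12b$. ∎

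### Deleting links

Suppose one configuration $(A_i,B_i)$ has been chosen for each piece. A *copy* is a pair $(i,\ell)$ with $\ell\in B_i$. Its *home label* is the label of $\ell$ in piece $i$, and its *away label* is the other label of $\ell$.

Let $(i,\ell)$ be a copy with home label $s$. A copy $(j,\ell')$ *dominates* $(i,\ell)$ if its away label is $s$ and $\ell'\succeq_s\ell$. In that case $j\ne i$, and $\ell'$ covers $\ell\cap R_i$. We allow $\ell'=\ell$. Let $N$ be the number of dominated copies.

**Lemma 6.** *From the chosen configurations one can compute in polynomial time a cover of $R$ of size at most*
$$Z:=\sum_i\big(|A_i|+|B_i|\big)-\frac N3 .$$

*Proof.* Each leaf is the home label of at most one copy, so each copy dominates at most one copy. Greedily choose a maximal family of disjoint ordered pairs of copies in which the first member dominates the second. Say there are $t$ pairs.

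Delete the second member of each pair. The first members remain, so the sets $A_i$ and the remaining copies still cover every $R_i$.

By maximality, a dominated copy outside the pairs is dominated by a member of a pair. This must be a second member, because a first member dominates only its partner. So at most $t$ dominated copies lie outside the pairs, and $N\le 2t+t$. ∎

### Many copies are dominated

**Lemma 7.** *Draw the configurations independently from a feasible solution of the program. Then $\mathbb E N\ge(\beta-\alpha)/2$, and hence $\mathbb EZ\le(7\alpha+5\beta)/6$.*

*Proof.* Consider a leaf $s$ in piece $i$. Let $p_s=\sum_{\ell\in L_s}x_\ell$, and let $a_s$ be the same sum restricted to links with endpoint $s$.

Since $B_i$ contains at most one link of $L_s$, we have $p_s\le1$, and $a_s$ is the probability that $B_i$ covers the leaf edge at $s$. When $B_i$ does not cover this edge, $A_i$ does. Each copy has one home label, and each link contains at most two leaf edges. Summing over all leaves therefore gives
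$$\sum_sp_s=\beta,\qquad \sum_s(1-a_s)\le2\alpha. \tag{3}$$

Now fix $s$ in piece $i$, and fix $\ell\in L_s$. Let
$$U=\{\ell'\in L_s:\ell'\succeq_s\ell\},\qquad y_\ell=\sum_{\ell'\in U}x_{\ell'}\le1,\qquad q_j=\Pr[B_j\cap U\neq\emptyset].$$
By independence,
$$\Pr[(i,\ell)\text{ is a dominated copy}]=\Pr[\ell\in B_i]\cdot\Big(1-\prod_{j\ne i}(1-q_j)\Big). \tag{4}$$

Each $B_j$ contains at most one link of $U$, so $q_j=\mathbb E|B_j\cap U|$. Each link of $U$ has its other tail in exactly one piece $j\ne i$. By (2), it follows that $\sum_{j\neq i}q_j=y_\ell$. So the probability in (4) is at least
$$x_\ell\big(1-\exp(-y_\ell)\big)\ \ge\ \tfrac58\,x_\ell\,y_\ell .$$
The last step holds because $1-\exp(-y)$ is concave, vanishes at $y=0$, and exceeds $5/8$ at $y=1$.

The sum $\sum_{\ell\in L_s}x_\ell y_\ell$ is the sum of $x_\ell x_{\ell'}$ over all ordered pairs with $\ell'\succeq_s\ell$. By symmetry,
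$$2\sum_{\ell\in L_s}x_\ell y_\ell=\sum_{\ell,\ell'\in L_s}x_\ell x_{\ell'}\big(\mathbf 1[\ell'\succeq_s\ell]+\mathbf 1[\ell\succeq_s\ell']\big)\ \ge\ p_s^2+a_s^2 .$$
Indeed, the two indicators always sum to at least 1, and they sum to 2 when both links end at $s$.

The expected number of dominated copies with home label $s$ is therefore at least
$$\frac5{16}\big(p_s^2+a_s^2\big)=\frac{p_s}2-\frac{1-a_s}4+\frac5{16}\Big[\Big(p_s-\frac45\Big)^2+\Big(a_s-\frac25\Big)^2\Big]\ \ge\ \frac{p_s}2-\frac{1-a_s}4 .$$
Summing over $s$ and using (3) gives $\mathbb EN\ge(\beta-\alpha)/2$. Hence $\mathbb EZ\le\alpha+\beta-(\beta-\alpha)/6=(7\alpha+5\beta)/6$. ∎

## 6. Proof of the theorem

Compute $F_0$ and $F_1$ as in Sections 3 and 4, and solve the linear program. By Lemmas 5 and 7, independent sampling from an optimal solution gives $\mathbb EZ\le\frac76\mathrm{OPT}+\frac12c$.

The sampling can be made deterministic. Formula (4) holds for any independent distributions on the configurations, whether or not they satisfy (2). So we can compute $\mathbb EZ$ in polynomial time, even after some configurations have been fixed. Fix the configurations one piece at a time, always minimizing the conditional expectation of $Z$. This expectation never increases. Lemma 6 then gives a cover $F_2$ of $R$ with
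$$|F_2|\le\tfrac76\mathrm{OPT}+\tfrac12c .$$

Return $F_0$ together with the smaller of $F_1$ and $F_2$. This set covers $E$, and
$$\min\{|F_1|,|F_2|\}\le\frac13\big(2\,\mathrm{OPT}-c\big)+\frac23\Big(\frac76\mathrm{OPT}+\frac c2\Big)=\frac{13}9\,\mathrm{OPT}.$$
Adding (1) gives the ratio $\frac{13}9+\frac{16}k$. For fixed $k$, every step is deterministic and takes polynomial time. ∎

## References

[Adj] D. Adjiashvili. Beating approximation factor two for weighted tree augmentation with bounded costs. *ACM Trans. Algorithms* 15(2), 2019.

[AM] M. Alimi and T. Mömke. A 59/33 Cut-LP guarantee for matching augmentation. arXiv:2609.26531, 2026.

[CDKS] V. Cohen-Addad, M. Drygala, N. Klein and O. Svensson. A strong linear programming relaxation for weighted tree augmentation. arXiv:2603.29582, 2026.

[CTZ1] F. Cecchetto, V. Traub and R. Zenklusen. Bridging the gap between tree and connectivity augmentation: unified and stronger approaches. *STOC* 2021. arXiv:2012.00086.

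[CTZ2] F. Cecchetto, V. Traub and R. Zenklusen. Better-than-4/3-approximations for leaf-to-leaf tree and connectivity augmentation. arXiv:2204.06944, 2022.

[Edm] J. Edmonds. Paths, trees, and flowers. *Canad. J. Math.* 17, 1965.

[FGKS] S. Fiorini, M. Groß, J. Könemann and L. Sanità. Approximating weighted tree augmentation via Chvátal–Gomory cuts. *SODA* 2018. arXiv:1702.05567.

[FJ] G. N. Frederickson and J. JáJá. Approximation algorithms for several graph augmentation problems. *SIAM J. Comput.* 10(2), 1981.

[GKZ] F. Grandoni, C. Kalaitzis and R. Zenklusen. Improved approximation for tree augmentation: saving by rewiring. *STOC* 2018. arXiv:1804.02242.

[Kar] N. Karmarkar. A new polynomial-time algorithm for linear programming. *Combinatorica* 4, 1984.

[KN] G. Kortsarz and Z. Nutov. A simplified 1.5-approximation algorithm for augmenting edge-connectivity of a graph from 1 to 2. *ACM Trans. Algorithms* 12(2), 2016.

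[Kor] G. Kortsarz. A 4/3 ratio approximation algorithm for the Tree Augmentation Problem by deferred local-ratio and climbing. arXiv:2601.09219, 2026.
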